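# Deciding the Existence of Regular Inductive Invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Regular model checking proves a parameterised system safe by finding a regular inductive invariant. Czerner, Esparza, Krasotin and Welzel-Mohr (CONCUR 24) study whether one given family of invariants, a *regular abstraction framework*, suffices. If it does not, one tries a more precise framework. However, some safe systems have no regular invariant, and then every framework fails.

We show that this situation can be detected for all systems that are *anonymous* (closed under permuting processes) and *monotone* (closed under adding idle processes). The initial and unsafe configurations may be arbitrary regular sets, and the processes may be coordinated by a controller with a stack. Our algorithm returns either a regular invariant or a finite certificate that none exists. Without the stack the problem is Ackermann-complete. It becomes undecidable if either anonymity or monotonicity is dropped.

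The proof rests on a second decidability result. For every finite set of linear templates containing the individual counters, one can decide whether a pushdown Petri net has an inductive invariant in the disjunctive completion of the template domain, with or without congruences. In particular, it is decidable whether some finite union of octagons proves a Petri net safe.

## 1 Introduction

In regular model checking, configurations are words, the transition relation is given by a transducer, and a safety proof is a regular inductive invariant [1]. Such invariants can be learned [3, 23] or constructed from the transducer [10]. Czerner et al. [6] organise the second approach into *regular abstraction frameworks*. They show that deciding whether a given framework proves a given system safe is EXPSPACE-complete. When it does not, their algorithm returns two configurations that the framework cannot separate, as a guide to designing a better one.

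This raises the question of whether a better framework exists. If a regular invariant exists, enumeration eventually finds it. If none exists, then learning and refinement go on forever, even though the system may be safe. In general the two cases cannot be told apart, and so tools resort to timeouts, as discussed in [6]. Restricting to systems with a decidable safety problem does not by itself help: a Petri net with two transitions can be safe and have no regular invariant (Example 3).

Our main contribution is a decision procedure for this question, for all anonymous and monotone systems with a pushdown controller (Theorem 4). The class contains rendez-vous systems [11], population protocols, lossy broadcast networks and Petri nets. The sets of initial and unsafe configurations may depend on the order of the processes. The proof also determines the power of regular model checking on this class: if any regular invariant exists, then there is one that only counts processes, up to a threshold and a modulus, along the runs of the automata for these two sets.

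The second contribution, from which we derive the first, concerns numerical invariants. Fix a finite set of linear forms, or *templates* [21], for instance those defining intervals, difference bounds or octagons [18]. We decide whether a pushdown Petri net has an invariant that is a Boolean combination of template inequalities, congruences and regular properties of the stack (Theorem 7). No bound on the number of disjuncts or on the constants is given. The key is a lemma about spurious counterexamples: the number of places at which a counterexample has to exploit the imprecision of the abstraction is bounded in terms of the templates alone (Lemma 10).

Finally, we show that the problem is Ackermann-complete for finite controllers, and that both assumptions on the system are necessary (Theorems 17 and 18).

**Related work.** Leroux [14] proved that unreachability in a Petri net always has a Presburger invariant. This makes regular model checking complete if the counters are written in binary, on parallel tracks. It does not apply to the usual encoding with one letter per process. The existence of invariants in a prescribed language is studied in [20] for quantified formulas. Monniaux [19] shows that it is undecidable for polyhedral invariants of programs over linear arithmetic. We know of no earlier decision procedure for the existence of regular invariants, or of disjunctive template invariants, for Petri nets.

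The closest work is on separability. Clemente et al. [4] decide whether two Petri net reachability sets are separated by a set defined by thresholds and congruences. Keskin and Meyer [13] decide regular separability of Petri net languages. In these problems the separator need not be inductive. For us inductiveness is the whole difficulty, since the complement of the unsafe set is already a regular separator.

We use several ideas from this line of work. For a single counter, Lemma 10 is essentially the observation of Czerwiński and Lasota [7], also used in [9], that only the first and last visit to high values matter. Our certificates adapt the linear witnesses of [4], using the ordering of pushdown runs of Leroux, Praveen, Schnoebelen and Sutre [16]. Inserting powers of cycles into a common path, as in Lemma 15, is a technique of [5]. We do not use the decidability of reachability for pushdown Petri nets [12].

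## 2 Preliminaries and regular transition systems

**Vectors.** We write $\Pi(w)$ for the Parikh vector of a word $w$. A map $\pi\colon\Omega\to\Omega'$ between finite sets sends $x\in\mathbb N^\Omega$ to its *marginal* $\pi(x)\in\mathbb N^{\Omega'}$, obtained by summing over the fibres of $\pi$.

**Paths.** Let $x$ assign an integer to every edge of a finite directed multigraph. Its *balance* at a vertex $p$ is the sum over the edges entering $p$ minus the sum over the edges leaving $p$. We use two standard facts.

- Whether a nonnegative $x$ is the Parikh vector of a path from $p$ to $p'$ depends only on its support and its balances (Euler's theorem).
- A nonnegative $x$ with all balances zero is a sum of Parikh vectors of simple cycles.

**Controllers.** A *controller* has a finite set $Q$ of states, a stack alphabet $\Gamma$, and finitely many *rules* $t=(\gamma q,\gamma' q')$ with $\gamma,\gamma'\in\Gamma^*$ and $q,q'\in Q$. Its configurations are the words $\kappa\in\Gamma^*Q$, and the rule $t$ gives $\sigma\gamma q\to_t\sigma\gamma'q'$ for all $\sigma\in\Gamma^*$. The controller is *finite* if $\Gamma=\emptyset$. The set of configurations reachable from a regular set is effectively regular [2].

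**Invariants and frameworks.** Consider a transition system with sets $C_I$ and $C_U$ of initial and unsafe configurations. A set of configurations is *inductive* if it is closed under transitions. In this paper, an *invariant* is an inductive set that contains $C_I$ and is disjoint from $C_U$.

In a *regular transition system* (RTS), the configurations form a regular language and the transition relation is recognised by a synchronous transducer. A *regular abstraction framework* [6] consists of a regular language of *constraints* and a transducer that assigns to each constraint the set of configurations satisfying it. Let $\mathit{PReach}(c)$ be the intersection of those sets that are inductive and contain $c$. The framework *proves safety* if $\mathit{PReach}(C_I)\cap C_U=\emptyset$.

**Proposition 1.** *Let $C_I$ and $C_U$ be regular. Some regular abstraction framework proves safety iff the RTS has a regular invariant.*

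*Proof.* The set $\mathit{PReach}(C_I)$ is inductive and contains $C_I$, and it is regular by [6, Section 3.2]. Conversely, a regular invariant defines a framework with a single constraint. ∎

### 2.1 Anonymous and monotone systems

**Definition 2.** An *array system* consists of a controller, a finite set $S$ of process states disjoint from $\Gamma\cup Q$, and a regular language $D_t\subseteq(S\times S)^*$ for every rule $t$. We read $D_t$ as a length-preserving relation on $S^*$. The configurations are the words $u\kappa$ with $u\in S^*$ and $\kappa\in\Gamma^*Q$. There is a transition from $u\kappa$ to $u'\kappa'$ if $(u,u')\in D_t$ and $\kappa\to_t\kappa'$ for some $t$. The system is

- *anonymous* if every $D_t$ is closed under permuting the letters of a word, and
- *monotone* if every $D_t$ is closed under inserting letters $(s,s)$ with $s\in S$.

Every array system is an RTS, and every length-preserving RTS is an array system with a trivial controller.

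**Example 3.** Let $S=\{o,a,b\}$, with a trivial controller, which we omit. Two processes in state $o$ may move together to $a$ and $b$. Two processes in states $a$ and $b$ may return together to $o$. Let $C_I=o^*$. Every reachable configuration has as many $a$'s as $b$'s.

If $C_U$ is "exactly one $a$ and no $b$", then "the numbers of $a$'s and $b$'s have the same parity" is a regular invariant.

If $C_U$ is "some $a$ and no $b$", the system is still safe, but it has no regular invariant. Such an invariant would contain every word $a^nb^n$. By pumping it would contain some $a^{n+k}b^n$ with $k>0$, and so also the unsafe configuration $a^ko^{2n}$.

The **RegularInvariant** problem is defined as follows:

> Given: an array system, and NFAs for sets $C_I,C_U\subseteq S^*\Gamma^*Q$.
>
> Decide: does the system have a regular invariant?

By Proposition 1, this asks whether any framework proves safety. Our main result is the following.

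**Theorem 4.** *RegularInvariant is decidable for anonymous and monotone array systems. If a regular invariant exists, one can be computed.*

We prove it in Section 4, by reduction to a problem about counters that we solve first.

## 3 Template invariants

### 3.1 The template invariant problem

**Definition 5.** A *counter system* of dimension $d$ consists of a controller and, for every rule $t$, a Presburger-definable relation $\Rightarrow_t$ on $\mathbb N^d$. These relations must be *monotone*: $x\Rightarrow_t y$ implies $x+v\Rightarrow_t y+v$ for all $v\in\mathbb N^d$. A *step* leads from $(\kappa,x)$ to $(\kappa',y)$ if $\kappa\to_t\kappa'$ and $x\Rightarrow_t y$ for some $t$.

Petri nets, vector addition systems with states (VASS) and pushdown VASS are counter systems.

**Definition 6.** A *template set* is a finite set $\Phi$ of linear forms $\mathbb Z^d\to\mathbb Z$ that contains the $d$ coordinates. A *$\Phi$-set* is a finite union of sets $R\times X$, where $R\subseteq\Gamma^*Q$ is regular and $X\subseteq\mathbb N^d$ is defined by a Boolean combination of

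- inequalities $\varphi(x)\le b$ with $\varphi\in\Phi$ and $b\in\mathbb Z$, and
- congruences $x_c\equiv r\pmod m$ on coordinates.

For example, let $\Phi$ consist of the forms $x_c$ and $x_c\pm x_{c'}$. Then the sets $X$ definable without congruences are the finite unions of octagons.

The **TemplateInvariant** problem is:

> Given: a counter system; a template set $\Phi$; and sets $I=R_I\times X_I$ and $U=R_U\times X_U$ of initial and unsafe configurations, with $R_I,R_U$ regular and $X_I,X_U$ Presburger-definable.
>
> Decide: is some $\Phi$-set an invariant?

**Theorem 7.** *TemplateInvariant is decidable, and an invariant can be computed if one exists. The same holds if congruences are not allowed in $\Phi$-sets.*

We give the proof with congruences and indicate the changes for the other case at the end.

For $N\ge1$ and $x,y\in\mathbb N^d$, write $x\approx_N y$ if $x\equiv y\pmod{N!}$ and, for every $\varphi\in\Phi$,

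$$\varphi(x)=\varphi(y)\qquad\text{or}\qquad\varphi(x),\varphi(y)>N\qquad\text{or}\qquad\varphi(x),\varphi(y)<-N .$$

This equivalence has finitely many classes, each definable as in Definition 6. It becomes finer as $N$ grows. An *$N$-jump* leads from $(\kappa,x)$ to $(\kappa,y)$ where $x\approx_N y$. An *$N$-run* is a sequence of steps and $N$-jumps.

In Example 3, count only the $a$'s and $b$'s, and let $\Phi$ consist of the two coordinates. With $n=(N+1)!$, the system can go from $(0,0)$ to $(n,n)$, jump to $(2n,n)$, and go on to $(n,0)$. Adding the template $x_a-x_b$ rules out this jump.

**Lemma 8.** *The set $\mathit{Reach}_N$ of configurations reachable from $I$ by $N$-runs is a computable $\Phi$-set. Some $\Phi$-set is an invariant iff $\mathit{Reach}_N\cap U=\emptyset$ for some $N$.*

*Proof.* Store the $\approx_N$-class of the counters in the state of the controller. Let the rule $t$ lead from a class $\alpha$ to a class $\beta$ if $x\Rightarrow_t y$ for some $x\in\alpha$ and $y\in\beta$. This is a Presburger condition. The new controller reaches $(\kappa,\alpha)$ from a configuration in $R_I$ paired with a class meeting $X_I$ iff $\{\kappa\}\times\alpha\subseteq\mathit{Reach}_N$. So $\mathit{Reach}_N$ is a computable $\Phi$-set by [2].

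The set $\mathit{Reach}_N$ is inductive and contains $I$, so it is an invariant if it avoids $U$. Conversely, every $\Phi$-set is closed under $N$-jumps for large $N$. If it is an invariant, it then contains $\mathit{Reach}_N$. ∎

So positive instances can be recognised by trying $N=1,2,\dots$. For negative instances we need a finite description of $N$-runs from $I$ to $U$ for all $N$ at once. The obstacle is that these runs may contain more and more jumps.

### 3.2 A bounded number of jumps suffices

Fix $N$ and let $\Psi\subseteq\Phi$. A vector $v\in\mathbb Z^d$ is a *$\Psi$-direction* of a pair $(x,y)$ of points of $\mathbb Z^d$ if, for every $\varphi\in\Psi$:

- $\varphi(v)=0$ implies $\varphi(x)=\varphi(y)$;
- $\varphi(v)>0$ implies $\varphi(x),\varphi(y)>N$; and
- $\varphi(v)<0$ implies $\varphi(x),\varphi(y)<-N$.

Intuitively, $x$ and $y$ lie far out in direction $v$, and they agree on the templates that do not see this direction.

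**Lemma 9.** *For every $N$ there is $N'\ge N$ such that every pair $x\approx_{N'}y$ has a $\Phi$-direction.*

*Proof.* Otherwise, choose for every $n\ge N$ a pair $x^n\approx_n y^n$ without a $\Phi$-direction. Pass to a subsequence on which every $\varphi(x^n)$ is constant or tends to $+\infty$ or to $-\infty$. Let $n_0$ be its first index, let $n$ be a sufficiently large index, and put $v=x^n-x^{n_0}$.

If $\varphi$ is constant on the subsequence, then $\varphi(v)=0$ and $|\varphi(x^n)|\le n$, so $\varphi(y^n)=\varphi(x^n)$. If $\varphi$ tends to $+\infty$, then $\varphi(v)>0$ and $\varphi(x^n)>N$. Moreover $\varphi(y^n)$ equals $\varphi(x^n)$ or exceeds $n$, so it also exceeds $N$. The case $-\infty$ is symmetric. So $v$ is a $\Phi$-direction of $(x^n,y^n)$, a contradiction. ∎

Define $J_0=1$ and $J_k=3^k(J_{k-1}+2)+1$, and let $J=J_{|\Phi|}$.

**Lemma 10.** *Let $N'$ be as in Lemma 9. For every $N'$-run there is an $N$-run with the same endpoints and at most $J$ jumps.*

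*Proof.* Record every step of the given run by the pair $(p,p')$ of counter vectors before and after it. *Replaying* this step at $x\in\mathbb Z^d$ leads to $x-p+p'$. By monotonicity, this is a step with the same rule whenever $x\ge p$. We never change the sequence of steps, so we can ignore the controller.

For $\Psi\subseteq\Phi$, a *$\Psi$-walk* is a sequence of points of $\mathbb Z^d$, connected by replayed steps and by jumps, with the following properties.

1. For every coordinate $c$ that belongs to $\Psi$, all points satisfy $x_c\ge0$, and every step $(p,p')$ is replayed at a point with $x_c\ge p_c$.
2. Every jump $(x,y)$ satisfies $x\equiv y\pmod{N!}$ and comes with a $\Psi$-direction.

The given run is a $\Phi$-walk by Lemma 9, and every $\Phi$-walk with the same steps yields an $N$-run. So it suffices to prove the following claim, by induction on $k=|\Psi|$.

*Claim.* Every $\Psi$-walk can be replaced by a $\Psi$-walk with the same endpoints, the same sequence of steps, and at most $J_k$ jumps.

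Call a jump *invisible* if all forms of $\Psi$ vanish on its direction. Such a jump changes the value of no form of $\Psi$. Delete all invisible jumps, translating the later points accordingly, and append their sum as one final jump with direction $0$. Conditions 1 and 2 still hold. For $k=0$ all jumps are invisible, and we are done.

Now let $k>0$. We leave the final jump alone and treat the others. Take the first of them, say from $x$ and with direction $v$. Take the last jump whose direction has the same sign as $v$ under every form of $\Psi$, and let $y$ be its target. The two jumps may coincide. Put

$$\Psi'=\{\varphi\in\Psi\mid\varphi(v)=0\}.$$

Since the jump is not invisible, $\Psi'$ is a proper subset of $\Psi$. The part of the walk from $x$ to $y$ is a $\Psi'$-walk. By induction we can replace it by a $\Psi'$-walk from $x$ to $y$ with at most $J_{k-1}$ jumps.

Translate this new part by $Mv$, where $M$ is a large multiple of $N!$. Connect it to the rest by jumps from $x$ to $x+Mv$ and from $y+Mv$ to $y$. We check that the result is a $\Psi$-walk.

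- The translation does not change the forms of $\Psi'$.
- On the translated part, every $\varphi\in\Psi\setminus\Psi'$ has the sign of $\varphi(v)$, and its absolute value is as large as we wish. If $\varphi$ is a coordinate, then $\varphi(v)>0$, because $\varphi(x)\ge0$. So condition 1 holds.
- A jump of the translated part with $\Psi'$-direction $v'$ has the $\Psi$-direction $M'v+v'$, for $M'$ large.
- The two connecting jumps have the $\Psi$-direction $v$, by the choice of $x$ and $y$.

Repeat the construction on the part after $y$, where no jump has the sign pattern of $v$. There are at most $3^k$ sign patterns, and each round produces at most $J_{k-1}+2$ jumps. Together with the final jump, this gives at most $J_k$. ∎

### 3.3 TemplateInvariant is decidable

For a tuple $\xi\in(\mathbb Z^d)^{2J}$, denote its components by $\xi_1^-,\xi_1^+,\dots,\xi_J^-,\xi_J^+$. Let $\mathcal X\subseteq(\mathbb N^d)^{2J}$ be the set of tuples $\xi$ for which one can get from $I$ to $U$ by steps and exactly $J$ *unrestricted* jumps, the $j$-th of which replaces the counter vector $\xi_j^-$ by $\xi_j^+$. Call $\xi$ *$N$-good* if $\xi_j^-\approx_N\xi_j^+$ for all $j$.

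Runs can be padded with trivial jumps. So Lemmas 8 and 10 give:

$$\text{no }\Phi\text{-set is an invariant}\iff\mathcal X\text{ contains an }N\text{-good tuple for every }N.\tag{1}$$

The set $\mathcal X$ does not depend on $N$, and it is an ordinary reachability set. A *grammar-controlled vector addition system* (GVAS) is a context-free grammar $G$ whose terminals are vectors of $\mathbb Z^D$. We write $x\xrightarrow{G}y$ if some word generated by $G$ leads from $x$ to $y$ without leaving $\mathbb N^D$. The routine proof of the next lemma is in Appendix A.

**Lemma 11.** *One can construct, in primitive recursive time, a GVAS $G$ such that $\mathcal X=\{\xi\mid 0\xrightarrow{G}(\xi,0)\}$. If the controller is finite, then $G$ can be taken to be a VASS.*

We use the following result on *flow trees*, which are derivation trees of $G$ annotated with counter values. We only consider flow trees for the start symbol.

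**Theorem 12** ([16, Section 3]). *The flow trees of $G$ form a decidable set of finite objects. Each has a root label $\mathrm{root}(s)\in\mathbb N^D\times\mathbb N^D$, and $x\xrightarrow{G}y$ holds iff $(x,y)$ is the root label of some flow tree. There is a decidable well-quasi-order $\sqsubseteq$ on flow trees such that, whenever $s\sqsubseteq t_1$ and $s\sqsubseteq t_2$, there is a flow tree $t$ with $s\sqsubseteq t$ and*

$$\mathrm{root}(t)=\mathrm{root}(t_1)+\mathrm{root}(t_2)-\mathrm{root}(s).$$

A flow tree *for* $\xi$ is one with root label $(0,(\xi,0))$. A *certificate* consists of

- a flow tree $s$ for a tuple $\xi$,
- flow trees $t_1,\dots,t_m\sqsupseteq s$ for tuples $\xi+\eta_1,\dots,\xi+\eta_m$, where $m\ge1$, and
- integers $k_1,\dots,k_m$,

such that the following two conditions hold.

**(a)** For all $j$ and all $\varphi\in\Phi$, either $\varphi((\eta_1)_j^-)$ and $\varphi((\eta_1)_j^+)$ are nonzero and have the same sign, or $\varphi(\zeta_j^-)=\varphi(\zeta_j^+)$ for every $\zeta\in\{\xi,\eta_1,\dots,\eta_m\}$.

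**(b)** The integer tuple $\zeta=\xi+\sum_l k_l\eta_l$ satisfies $\zeta_j^-=\zeta_j^+$ for all $j$.

Whether a given object is a certificate is decidable.

**Lemma 13.** *A certificate exists iff no $\Phi$-set is an invariant.*

*Proof.* Suppose that a certificate exists. By Theorem 12, $\xi+\sum_l n_l\eta_l\in\mathcal X$ for all $n_1,\dots,n_m\in\mathbb N$. Given $N$, choose $n_l\ge 0$ with $n_l\equiv k_l\pmod{N!}$, and then increase $n_1$ by a large multiple of $N!$. By (b), the two ends of every jump are congruent modulo $N!$. By (a), every template either takes the same value at both ends, or lies beyond $\pm N$ with the same sign at both ends. So the tuple is $N$-good, and (1) applies.

Conversely, by (1), choose for every $n$ an $n$-good tuple $\xi^n\in\mathcal X$ and a flow tree for it. Pass to a subsequence on which the flow trees increase with respect to $\sqsubseteq$ and on which, for every $j$ and $\varphi$, one of the following holds:

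- the values of $\varphi$ at the two ends of the $j$-th jump are always equal; or
- both values tend strictly monotonically to $+\infty$, or both to $-\infty$.

This is possible because values that differ in an $n$-good tuple lie beyond $\pm n$ with the same sign. Let $\xi$ be the first tuple of the subsequence, and let $\xi+\eta_1,\xi+\eta_2,\dots$ be the others. Then (a) holds for every $m$.

Put $\delta(\zeta)=(\zeta_j^--\zeta_j^+)_j\in\mathbb Z^{dJ}$, and let $H$ be the subgroup generated by all $\delta(\eta_l)$. For every $n$ there is an $l$ with $\delta(\xi)+\delta(\eta_l)\equiv0\pmod{n!}$. So the image of $\delta(\xi)$ in the finitely generated abelian group $\mathbb Z^{dJ}/H$ is divisible by every positive integer. It is therefore zero. Hence $-\delta(\xi)$ is an integer combination of finitely many $\delta(\eta_l)$, which is (b). ∎

*Proof of Theorem 7.* Search in parallel for an $N$ with $\mathit{Reach}_N\cap U=\emptyset$ and for a certificate. By Lemmas 8 and 13, exactly one search succeeds. In the first case $\mathit{Reach}_N$ is an invariant.

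If congruences are not allowed, delete the congruence from the definitions of $\approx_N$ and of walks, and delete condition (b). The remaining arguments are unchanged. ∎

## 4 RegularInvariant is decidable

Fix an anonymous and monotone array system. It is tempting to count the processes in each state and to use the coordinates as templates. This is not enough, because regular invariants can see the order of the processes. Even without transitions, $(ab)^*$ is an invariant for $C_I=(ab)^*$ and $C_U=(ab)^*a^+$, whereas no thresholds and congruences on the numbers of $a$'s and $b$'s separate these sets. We show that the automata for $C_I$ and $C_U$ already carry all the information about the order that an invariant can use.

Both $C_I$ and $C_U$ are finite unions of products $AR$, with $A\subseteq S^*$ and $R\subseteq\Gamma^*Q$ regular. If $H_{ij}$ is an invariant for the $i$-th initial and the $j$-th unsafe product, then $\bigcup_i\bigcap_jH_{ij}$ is an invariant for $C_I$ and $C_U$. Conversely, an invariant for $C_I$ and $C_U$ works for every such pair. So we may assume $C_I=A_IR_I$ and $C_U=A_UR_U$.

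### 4.1 The counter system

**Layouts.** Take complete DFAs for $A_I$ and $A_U$. Let $\mathcal G$ be the multigraph whose vertices are pairs of their states. For every vertex and every $(a,b)\in S\times S$ it has an edge $e$, on which the first DFA reads $a$ and the second reads $b$. We write $a(e)$ and $b(e)$ for these letters, and $E$ for the set of edges.

A *layout* is a path from the pair of initial states to a pair of final states. Layouts correspond to pairs $(u_I,u_U)\in A_I\times A_U$ of words of equal length. Intuitively, a layout records where every process started and guesses where it will end.

For a finite set $Y$, we view $E\times Y$ as the edge set of a multigraph in which $(e,y)$ is parallel to $e$. A vector in $\mathbb N^{E\times Y}$ is *Eulerian* if it is the Parikh vector of a path whose projection to $E$ is a layout. This property depends only on the marginal on $E$.

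**Counters and steps.** The counter system has the controller of the array system and one counter for every $(e,s)\in E\times S$. We put $x\Rightarrow_t y$ if there is a vector $z$, indexed by triples $(e,s,s')\in E\times S\times S$, such that

- its marginal on $(e,s)$ is $x$,
- its marginal on $(e,s')$ is $y$, and
- its marginal on $(s,s')$ belongs to $\Pi(D_t)$.

This relation is Presburger-definable by Parikh's theorem. It is monotone because the array system is.

Let $X_I$ be the set of Eulerian vectors supported on the counters $(e,a(e))$, and let $X_U$ be the set of Eulerian vectors supported on the counters $(e,b(e))$. Both are Presburger-definable. Put $I=R_I\times X_I$ and $U=R_U\times X_U$.

**Templates.** The set $\Phi$ consists of the coordinates and of the balances at the vertices of $\mathcal G$.

Steps preserve the marginal on $E$. The balances of an Eulerian vector lie in $\{-1,0,1\}$, so an $N$-jump from it preserves its balances and its support. Hence all vectors on an $N$-run starting in $I$ are Eulerian, and they all have the same balances.

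### 4.2 Two lemmas on counting

For vectors over a finite set, write $x\equiv_Ny$ if in every coordinate they are either equal, or both larger than $N$ and congruent modulo $N!$. For sequences $x=(x^n)_n$ and $y=(y^n)_n$ of vectors, write $x\sim y$ if for every $N$ we have $x^n\equiv_Ny^n$ for almost all $n$. This is an equivalence relation. Equations between sequences are understood to hold for almost all $n$.

**Lemma 14.** *Let $\pi\colon\Omega\to\Omega'$, and let $Z$ and $y$ be sequences over $\Omega$ and $\Omega'$ with $y\sim\pi(Z)$. Then there is $Z'\sim Z$ with $\pi(Z')=y$.*

*Proof.* Given $N$, put $N^*=|\Omega|(N+N!)$, and suppose that $y^n\equiv_{N^*}\pi(Z^n)$. Consider a fibre of $\pi$ whose sum differs from the value prescribed by $y^n$. Both numbers exceed $N^*$, and their difference is a multiple of $N!$.

As long as the sum exceeds $N^*$, some entry of the fibre exceeds $N+N!$. We can add $N!$ to this entry, or subtract $N!$ from it, without changing its $\equiv_N$-class. Repeating this corrects the sum. So there is a vector that is $\equiv_N$-equivalent to $Z^n$ and has marginal $y^n$.

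For each $n$, do this with the largest $N\le n$ for which the assumption holds. This $N$ tends to infinity with $n$. ∎

**Lemma 15.** *Let $Z_0\sim\dots\sim Z_J$ be sequences of Eulerian vectors over $E\times Y$ that, for each $n$, have the same balances. Let $g$ be a morphism from $(E\times Y)^*$ to a finite monoid. Then for arbitrarily large $n$ there are paths $W_0,\dots,W_J$ that project to layouts and satisfy $\Pi(W_j)=Z_j^n$ and $g(W_0)=\dots=g(W_J)$.*

*Proof.* Choose $m\ge1$ such that the $m$-th power of every element of the monoid is idempotent. Pass to a subsequence on which the balances are constant, $Z_0^n$ is constant modulo $m$, and every coordinate of $Z_0^n$ is constant or tends to infinity. Let $F$ be the set of edges of the second kind.

Fix an index $n_0$ such that $Z_0^{n_0}$ is positive on $F$. Let $W$ be a path with this Parikh vector that projects to a layout. Let $\gamma_1,\dots,\gamma_r$ be the simple cycles with all edges in $F$. Each of them starts at a vertex visited by $W$.

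For large $n$ and every $j$, the vector $Z_j^n-\Pi(W)$ is divisible by $m$, has all balances zero, vanishes outside $F$, and is as large as we wish on $F$. So

$$\frac{Z_j^n-\Pi(W)}{m}-\sum_l\Pi(\gamma_l)$$

is a nonnegative integer vector supported in $F$ with all balances zero. It is thus a sum of simple cycles in $F$. Therefore $Z_j^n=\Pi(W)+m\sum_l n_{j,l}\,\Pi(\gamma_l)$ with all $n_{j,l}\ge1$.

Obtain $W_j$ by inserting the powers $\gamma_l^{\,mn_{j,l}}$ into $W$, at the same places and in the same order for all $j$. Since $g(\gamma_l^{\,mn_{j,l}})=g(\gamma_l^{\,m})$, the value $g(W_j)$ does not depend on $j$. ∎

### 4.3 Correctness of the reduction

**Proposition 16.** *The array system has a regular invariant iff some $\Phi$-set is an invariant of the counter system. From the latter one can compute the former.*

*Proof.* **From counters to arrays.** Let $H$ be a $\Phi$-set that is an invariant. For words $u_I\in A_I$, $u_U\in A_U$ and $u\in S^*$ of equal length, let $\langle u_I,u_U,u\rangle\in(E\times S)^*$ be the layout of $(u_I,u_U)$ with the letters of $u$ attached. Define

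$$\mathit{Inv}=\bigl\{u\kappa\ \bigm|\ \exists u_I\in A_I\cap S^{|u|}\ \ \forall u_U\in A_U\cap S^{|u|}\colon\ \bigl(\kappa,\Pi(\langle u_I,u_U,u\rangle)\bigr)\in H\bigr\}.$$

The balances of a path are determined by its end vertices. So the inner condition only involves the last vertex, counting up to a threshold and a modulus, and regular conditions on $\kappa$. It is effectively regular, and hence so is $\mathit{Inv}$.

Choosing $u_I=u$ shows that $C_I\subseteq\mathit{Inv}$. Choosing $u_U=u$ shows that $\mathit{Inv}\cap C_U=\emptyset$. For every layout, a transition of the array system induces a step of the counter system. So $\mathit{Inv}$ is inductive, with the same witness $u_I$.

**From arrays to counters.** Let $\mathit{Inv}$ be a regular invariant, with syntactic morphism $h$. Suppose that no $\Phi$-set is an invariant. By (1), for every $n$ there is an $n$-run from $I$ to $U$ with exactly $J$ jumps. Omitting the index $n$, it consists of $J+1$ segments without jumps, leading from $(\kappa_j,x_j)$ to $(\kappa_{j+1},y_j)$ for $j=0,\dots,J$. As sequences in $n$, we have $y_j\sim x_{j+1}$. We turn these runs into a contradiction in three steps.

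*Step 1: each segment moves individual processes.* Take any word over $E\times S$ with Parikh vector $x_j$. By anonymity, the steps of segment $j$ can be carried out on it one after the other, with every position keeping its edge $e$. Let $z_j\in\mathbb N^{E\times S\times S}$ count the positions by their edge, their first state and their last state. Its marginals on $(e,s)$ and $(e,s')$ are $x_j$ and $y_j$. Using anonymity again, we obtain:

> (∗) If a word over $E\times S\times S$ has Parikh vector $z_j$, and its two $S$-components are $u$ and $u'$, then $u'\kappa_{j+1}$ is reachable from $u\kappa_j$.

*Step 2: the segments can be aligned.* Call the $S$-components of $E\times S^{j+2}$ *rows* $0,\dots,j+1$. By induction on $j$, we construct sequences $Z_0\sim\dots\sim Z_j$ over $E\times S^{j+2}$ such that, for every $i\le j$, the marginal of $Z_i$ on $E$ and the rows $i,i+1$ is $z_i$.

For $j=0$, take $Z_0=z_0$. For the induction step, note that the marginal of $Z_j$ on $E$ and row $j+1$ is $y_j\sim x_{j+1}$. By Lemma 14 there is $Z'\sim Z_j$ for which this marginal is exactly $x_{j+1}$. Now $Z'$ and $z_{j+1}$ have a common marginal. Matching the objects that they count gives a sequence $Z_{j+1}$ over $E\times S^{j+3}$ that has both $Z'$ and $z_{j+1}$ as marginals.

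Every earlier $Z_i$ satisfies $Z_i\sim Z'$. So, by Lemma 14, it is the marginal of a sequence over $E\times S^{j+3}$ that is $\sim$-equivalent to $Z_{j+1}$. We replace $Z_i$ by this sequence, which completes the induction step.

*Step 3: the invariant cannot see the jumps.* We now have $Z_0\sim\dots\sim Z_J$ over $E\times S^{J+2}$. The marginal of $Z_j$ on $E$ is that of $x_j$, so these vectors are Eulerian and have the same balances. Apply Lemma 15 to the morphism that records the $h$-value of every row. For some $n$ we get paths $W_0,\dots,W_J$. Let $u_{j,i}\in S^*$ be row $i$ of $W_j$. Then:

- $u_{0,0}\kappa_0\in C_I$, because $x_0\in X_I$ and $W_0$ projects to a layout;
- $u_{j,j+1}\kappa_{j+1}$ is reachable from $u_{j,j}\kappa_j$ for all $j\le J$, by (∗);
- $h(u_{j,j+1})=h(u_{j+1,j+1})$ for all $j<J$; and
- $u_{J,J+1}\kappa_{J+1}\in C_U$, because $y_J\in X_U$ and $W_J$ projects to a layout.

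The set $\mathit{Inv}$ contains $C_I$, is closed under reachability, and is closed under replacing a prefix by a word with the same $h$-value. So it contains $u_{J,J+1}\kappa_{J+1}\in C_U$, a contradiction. ∎

Theorem 4 follows from Proposition 16 and Theorem 7. On a negative instance the algorithm finds a certificate in the sense of Section 3.3. By Proposition 1, this one finite object shows that every regular abstraction framework fails.

## 5 Complexity and limits

We write *Ackermann* for the class $\mathbf F_\omega$ of [22], and use primitive recursive reductions.

**Theorem 17.** *For anonymous and monotone array systems with a finite controller, RegularInvariant is Ackermann-complete.*

*Proof.* **Upper bound.** The reduction of Section 4 is primitive recursive, so it suffices to decide the right-hand side of (1). Define

$$f(x)=\bigl(\max(\varphi(x),0),\ \max(-\varphi(x),0)\bigr)_{\varphi\in\Phi}.$$

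Then $x\approx_Ny$ iff $f(x)\equiv_Nf(y)$. Encode vectors $v\in\mathbb N^r$ as words $\mathrm{code}(v)=c_1^{v_1}\cdots c_r^{v_r}$ over $r=4J|\Phi|$ distinct letters, and put

$$K=\bigl\{\mathrm{code}\bigl(f(\xi_1^-),\dots,f(\xi_J^-),f(\xi_1^+),\dots,f(\xi_J^+)\bigr)\bigm|\xi\in\mathcal X\bigr\},$$

$$K'=\{\mathrm{code}(v,v)\mid v\in\mathbb N^{r/2}\}.$$

Both are VASS reachability languages, and VASS for them can be constructed in primitive recursive time. For $K$, run the VASS of Lemma 11, apply the Presburger-definable map $f$, and output the resulting counters in order.

A subset of $c_1^*\cdots c_r^*$ is regular iff it encodes a union of $\equiv_N$-classes for some $N$. So $K$ and $K'$ have a regular separator iff, for some $N$, the set $\mathcal X$ contains no $N$-good tuple. Regular separability of VASS reachability languages is in Ackermann [13].

**Lower bound.** Reachability in VASS, from the zero vector to the zero vector, is Ackermann-hard [8, 15]. We use two further results, where $\mathrm{Ack}$ is the Ackermann function.

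- There is a primitive recursive $p$ such that a VASS of size $n$ that reaches its target does so in at most $\mathrm{Ack}(p(n))$ steps [17].
- Given $k$, one can construct in primitive recursive time a VASS with a finite reachability set in which a designated counter can reach a value of at least $\mathrm{Ack}(k)$ [24].

Given a VASS of size $n$, first run the second VASS with $k=p(n)$. Then run the given one, decrementing the designated counter at every step. The combined VASS has a finite reachability set. It can reach the target state with the original counters zero iff the given instance is positive.

Turn it into an array system with one process state per counter and an idle state $o$. Increments and decrements move processes out of and into $o$. The initial arrays are $o^*$, and the unsafe configurations are those encoding the target. If the instance is positive, there is no invariant. Otherwise, consider all configurations whose control state and numbers of non-idle processes lie in the finite reachability set. They form a regular invariant. ∎

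Neither assumption of Theorem 4 can be removed. The proof of the following theorem is in Appendix B.

**Theorem 18.** *RegularInvariant is undecidable for anonymous array systems, and also for monotone array systems, even with a finite controller.*

## 6 Conclusions

For anonymous and monotone systems, one can decide whether regular model checking is able to prove safety. The search for a regular abstraction framework can therefore be made to terminate, with either a framework that works or a certificate that none does. The same argument decides the existence of disjunctive template invariants for pushdown Petri nets.

With a stack, our procedure consists of two searches, and we have no complexity bound for it. Systems with global guards or with communication between neighbours, like many benchmarks of [6], lie outside our class. Theorem 18 rules out a general extension to non-monotone or to non-anonymous systems, but restricted forms, such as hierarchically ordered global guards, remain open.

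## A Unrestricted jumps as a GVAS

*Proof of Lemma 11.* Consider the sequences of rules that lead the controller from $R_I$ to $R_U$, cut by markers into $J+1$ segments. They form a context-free language, which is regular if the controller is finite. We obtain $G$ from it by a rational transduction.

Besides the *output* counters for $\xi$, every segment has $d$ *working* counters and $d$ *buffer* counters of its own. Presburger-definable sets are effectively semilinear, so a finite automaton can add or subtract an arbitrary element of such a set, one base or period vector at a time.

**Start of a segment.** Segment $0$ adds a vector of $X_I$ to its working counters. Segment $j>0$ adds an arbitrary vector both to its working counters and to the output counters for $\xi_j^+$.

**Steps.** For a rule $t$, choose a pair $p\Rightarrow_tp'$. Subtract $p$ from the working counters while adding $p'$ to the buffers. Afterwards, move any number of tokens from the buffers to the corresponding working counters.

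**End of a segment.** Segment $j<J$ moves any number of tokens from its working counters to the output counters for $\xi_{j+1}^-$. Segment $J$ subtracts a vector of $X_U$ from its working counters.

Every $\xi\in\mathcal X$ satisfies $0\xrightarrow{G}(\xi,0)$: follow the run and empty the buffers after each step.

Conversely, let $0\xrightarrow{G}(\xi,0)$. Within a segment, let $x$ be the sum of the working and buffer counters. A simulated step requires $x\ge p$ and changes $x$ to $x-p+p'$. By monotonicity this is a step of the counter system. The working and buffer counters of a segment are zero at the end, and no later segment touches them. So the final value of $x$ is exactly the vector that was moved to the output, or subtracted as an element of $X_U$. Hence $\xi\in\mathcal X$. ∎

## B Both assumptions are necessary

*Proof of Theorem 18.* For deterministic two-counter machines, and for deterministic queue machines, no algorithm separates the machines that halt and accept from those that halt and reject. In both cases below, we construct a system that is unsafe if the machine accepts and has a regular invariant if it rejects.

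**Anonymous systems.** Represent a two-counter machine as in the proof of Theorem 17, with one process state per counter and a supply of idle processes. A zero test is the identity on the arrays that contain no process in the corresponding state. This relation is regular and closed under permutations.

Let $C_U$ consist of the configurations in the accepting state. If the machine accepts, a sufficiently long array reaches $C_U$. If it rejects, the encodings of the finitely many configurations of its computation, with any number of idle processes, form a regular invariant.

**Monotone systems.** Take a queue machine with alphabet $\Sigma$, initial state $q_0$ and accepting state $q_f$. Let $S=\Sigma\cup\{\square,\dagger,\mathsf r,\mathsf w\}$, where $\mathsf r$ and $\mathsf w$ are a read head and a write head.

- To enqueue $a$, choose $\mathsf w$ and some $\square$ to its right, and replace them by $a$ and $\mathsf w$, respectively.
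- To dequeue $a$, choose $\mathsf r$ and some $a$ to its right, and replace them by $\dagger$ and $\mathsf r$, respectively.

All other positions stay unchanged, so these relations are monotone. Put

$$C_I=\mathsf r\,\mathsf w\,\square^*q_0,\qquad C_U=\dagger^*\,\mathsf r\,\Sigma^*\,\mathsf w\,\square^*q_f .$$

Call a configuration *spoilt* if it contains exactly one $\mathsf r$ and exactly one $\mathsf w$, and has a $\square$ to the left of $\mathsf w$ or a letter of $\Sigma$ to the left of $\mathsf r$. The heads only move to the right, so the spoilt configurations form a regular inductive set. This set is disjoint from $C_U$. From an array in $\dagger^*\mathsf r\Sigma^*\mathsf w\square^*$, every transition either simulates the next step of the machine faithfully or leads to a spoilt configuration.

If the machine accepts, a sufficiently long array reaches $C_U$. If it rejects, take the spoilt configurations together with the finitely many faithful encodings of its computation, each with any number of trailing blanks in the array. These form a regular invariant. ∎
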